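\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dt}{\tilde{\delta}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\result}[2]{\par\medskip\noindent\textbf{Result #1.} \textit{#2}\par\medskip}

\begin{document}

\title{Finite $\dt$ Gravity with Matter and a Cosmological Constant.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
$\dt$ Gravity has no radiative corrections beyond one loop, and it is finite
in four dimensional vacuum when the cosmological constant vanishes. With
matter, a divergence generally survives on shell. We cancel it with spectator
fields, which enter the action quadratically and preserve both the termination
of the loop expansion and the Einstein equations with their matter source. In
four dimensions, for any anomaly free matter and any cosmological constant,
finitely many heavy scalars and fermions of positive norm make the exact
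Effective Action finite off shell. If indefinite norm is allowed, the same
holds in every dimension. Then we require positive norm and a two derivative
action together. This can be achieved for a scalar field with any polynomial
potential. For Einstein-Yang-Mills theory, with spectators of spin at most
$1/2$, it can be achieved if and only if the gauge group has dimension at most
four. The ghosts of the original $\dt$ construction remain.
\end{abstract}

\section*{INTRODUCTION.}

Gravitation is the one interaction for which the methods of quantum field
theory have not produced a complete description. Pure General Relativity (GR)
is finite on shell at one loop \cite{tHV} and diverges at two \cite{GS}. Once
it is coupled to a scalar \cite{tHV}, to a Maxwell field \cite{DvN} or to
Yang-Mills fields \cite{DTvN}, it diverges already at one loop. A cosmological
constant $\Lambda$ also requires a counterterm \cite{CD}.

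Several remedies are known within field theory. Pure supergravity is finite at
one loop \cite{GvNV}, but its matter content is dictated by the symmetry.
Higher derivative and weakly nonlocal actions can be made finite \cite{MR}, at
the price of changing the propagators and the field equations.

A third remedy is to impose the classical equations with a Lagrange
multiplier, which stops the loop expansion at first order \cite{MS,AL}.
Alfaro, Gonz\'alez and Avila \cite{AGA} applied this idea to GR. Their model,
$\dt$ Gravity, has twice the one loop divergence of GR and nothing else. It is
therefore finite under three conditions: no matter, $\Lambda=0$ and four
dimensions. They proposed supersymmetry as a way of including matter.

The construction has since been developed as the Lagrange multiplier
formalism. In \cite{BFM,MBFM} matter is added without multipliers of its own,
and the aim is renormalizability. The work closest to ours is that of Brandt,
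Frenkel, Martins-Filho and McKeon \cite{BFMM}. They give a gravitating scalar
its own multiplier and ask whether the model is finite. They find that it is
not: a term $(\partial\varphi)^4$ remains, and no redefinition of the
multipliers removes it.

In the present work we construct finite models without the three conditions
and without supersymmetry. We call the theory of gravity and matter to which
$\dt$ is applied the \emph{seed}, and we add \emph{spectators}: fields that
have no multiplier and appear only quadratically. In GR a field added to
cancel one divergence brings new ones, in higher loops and in diagrams where
it is an external leg. Here both kinds of diagram are absent. This leads to
four results.
\begin{enumerate}
\item Every four dimensional anomaly free seed, including GR with $\Lambda$
and the Standard Model, is made finite off shell by heavy scalars and Dirac
fermions of positive norm. Their couplings are local but not polynomial.
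\item In any dimension, finiteness can be obtained with polynomial couplings
if spectators of indefinite norm are admitted.
\item For a scalar with any polynomial potential, positive norm spectators
with a two derivative action give finiteness on shell. In particular they
cancel the term left over in \cite{BFMM}.
\item For gauge fields with compact group $G$, two derivative spectators of
positive norm and spin at most $1/2$ can give finiteness on shell exactly when
$\dim G\leq4$.
\end{enumerate}

Several ingredients come from earlier work. Cancelling divergences between
bosons and fermions by sum rules goes back to Pauli (see \cite{Visser}).
Anselmi \cite{Anselmi} cancelled the one loop divergences of gravity and
matter with covariant Pauli-Villars regulators. Terms designed to cancel a
divergence that occurs only at one loop are the ``killers'' of \cite{MR}, and
our second result adapts that idea. Negative contributions of nonminimally
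coupled matter to four derivative divergences were found in
\cite{CL,Charles,AHLR,FRS}. In particular, our fermion formula is known for a
single Maxwell field \cite{Charles,AHLR}, and the divergence of a Maxwell
field with a position dependent coupling is in \cite{Osborn}. What we add are
models that are finite to all orders, and the sharp bound on $\dim G$.

We do not solve the ghost problem of $\dt$ Gravity, and we make no claim of
unitarity. The couplings of the spectators are tuned, although no radiative
correction disturbs the tuning.

In \textbf{Section \ref{model}} we define the models and obtain their exact
Effective Action. \textbf{Section \ref{general}} treats arbitrary matter.
\textbf{Sections \ref{scalar}} and \textbf{\ref{gauge}} contain the two
derivative models, and \textbf{Section \ref{ghosts}} discusses the degrees of
freedom. The divergences of the vector and fermion spectators are computed in
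\textbf{Appendix A} and \textbf{Appendix B}.

We use signature $(-+++)$, $\kappa=8\pi G_N$, $\hbar=1$,
$\{\gamma^\mu,\gamma^\nu\}=2g^{\mu\nu}$ and
\begin{equation}
[\nabla_\mu,\nabla_\nu]V^\alpha=R^\alpha_{~\beta\mu\nu}V^\beta,\qquad
R_{\mu\nu}=R^\alpha_{~\mu\alpha\nu}.
\end{equation}
Determinants are evaluated in Euclidean signature, on spaces without boundary.
Finite always means ultraviolet finite, and the Effective Action is that of
the Background Field Method, as in \cite{AGA}.

\section{\label{model}$\dt$ MODELS WITH SPECTATORS.}

\subsection{Action and Invariance:}

Let $S_0[\phi]$ be the seed action. The fields $\phi^I$ are the metric (or the
vielbein) and the matter that gravitates. Each has a partner
$\tilde\phi^I=\dt\phi^I$. We consider
\begin{equation}\label{action}
S[\phi,\tilde\phi,\chi]=S_0[\phi]
+\int d^dx\,\tilde\phi^I\frac{\delta S_0}{\delta\phi^I}+S_\chi[\phi,\chi],
\end{equation}
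where $S_\chi$ is local, gauge invariant, independent of $\tilde\phi$ and
homogeneous of degree two in the spectators $\chi$. For $S_\chi=0$ this is the
action of \cite{AGA}, with the constant $\kappa_2$ absorbed in $\tilde\phi$.

Both gauge symmetries of the $\dt$ model survive. The ordinary transformations
act covariantly on all fields. The additional ones shift $\tilde\phi$ by an
infinitesimal gauge variation of $\phi$, and we let them act trivially on
$\chi$. They leave (\ref{action}) invariant by the Noether identities of
$S_0$.

\subsection{Exact Effective Action:}

Let $q$ denote the quantum fields of the seed together with its Faddeev-Popov
ghosts, and let $S_0^{gf}[\phi;q]$ be its action in a background covariant
gauge. Since $\dt$ commutes with the BRST transformation,
$S_0^{gf}+\dt S_0^{gf}+S_\chi$ is a gauge fixed form of (\ref{action}). This
is the prescription of \cite{AGA}.

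We keep the background $\phi$ exactly, and treat the backgrounds $\tilde\phi$
and $\chi$ as external legs. With $\eta$ the fluctuation of $\chi$, the
quadratic action is
\begin{equation}\label{quad}
\tfrac12\,qKq+\tilde qKq+\tfrac12\,\eta K_\chi\eta ,
\end{equation}
where $K[\phi]$ is the Hessian of $S_0^{gf}$. We have
\begin{equation}
\begin{pmatrix}K&K\\K&0\end{pmatrix}^{-1}
=\begin{pmatrix}0&K^{-1}\\K^{-1}&-K^{-1}\end{pmatrix},
\end{equation}
so the only propagators are $\langle q\tilde q\rangle$,
$\langle\tilde q\tilde q\rangle$ and $\langle\eta\eta\rangle$.

Give weight $0$ to the seed fields, $1/2$ to the spectators and $1$ to the
tilde fields. Every vertex has total weight at most $1$. The two ends of every
propagator have total weight at least $1$. Take a connected diagram with $N_V$
vertices, $N_I$ internal lines and external legs of total weight $w$. Summing
the weights gives $N_V\geq N_I+w$, and the number of loops obeys
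\begin{equation}
L=N_I-N_V+1\leq1-w .
\end{equation}
Thus there are no diagrams with two or more loops, and a one loop diagram has
no external $\tilde\phi$ or $\chi$. The one loop term is the Gaussian integral
of (\ref{quad}), in which the determinant of $K$ appears twice. Therefore
\begin{equation}\label{Gamma}
\Gamma[\phi,\tilde\phi,\chi]=S[\phi,\tilde\phi,\chi]+\Gamma_1[\phi],\qquad
\Gamma_1=2\,\Gamma_1^{0}+\Gamma_1^{\chi},
\end{equation}
to all orders. Here $\Gamma_1^0$ is the one loop action of the seed and
$\Gamma_1^\chi$ is that of the spectators on the background $\phi$. Varying
$\tilde\phi$ gives $\delta S_0/\delta\phi=0$, so the Einstein and matter
equations of the seed remain exact. The couplings in $S_\chi$ receive no
corrections.

\subsection{Divergent Part of the Effective Action:}

For an operator $\Delta=-\nabla^2+E$ on a bundle with curvature
$\Omega_{\mu\nu}$, the heat trace in four dimensions is \cite{Vass}
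\begin{equation}
\Tr e^{-t\Delta}=\frac{1}{(4\pi t)^2}\int d^4x\sqrt g\,
\left(b_0+t\,b_2+t^2b_4+O(t^3)\right).
\end{equation}
Up to total derivatives,
\begin{equation}\label{heat}
b_0=\tr 1,\qquad b_2=\tr\Big(\frac R6-E\Big),\qquad
b_4=\tr\Big[\frac12\Big(E-\frac R6\Big)^2
+\frac1{12}\Omega_{\mu\nu}\Omega^{\mu\nu}+\rho_0\Big],
\end{equation}
where
$\rho_0=(R_{\mu\nu\alpha\beta}R^{\mu\nu\alpha\beta}-R_{\mu\nu}R^{\mu\nu})/180$.
We write $\Gamma_1=-\frac12\int_0^\infty\Theta(t)\,dt/t$. The function
$\Theta$ is the sum of the heat traces, with a factor $+1$ for real bosons,
$-1$ for a squared Dirac operator and $-2$ for Faddeev-Popov ghosts. Its
coefficients $B_0$, $B_2$ and $B_4$ multiply the quartic, quadratic and
logarithmic divergences. Only $B_4$ gives a pole in dimensional
regularization.

A real scalar with $E=R/6+U$ contributes
\begin{equation}\label{Bs}
B_0=1,\qquad B_2=-U,\qquad B_4=\tfrac12U^2+\rho_0 .
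\end{equation}
For a Dirac field of mass $m(x)$ we have $E=R/4+m^2-\gamma^\mu\partial_\mu m$
and $\tr\Omega^2=-\frac12R_{\mu\nu\alpha\beta}R^{\mu\nu\alpha\beta}$. It
contributes
\begin{equation}\label{Bf}
B_0=-4,\qquad B_2=4m^2+\frac R3,\qquad
B_4=-2m^4-2(\partial m)^2-\frac{m^2R}{3}+\rho_{1/2},
\end{equation}
with $\rho_{1/2}=(7R_{\mu\nu\alpha\beta}R^{\mu\nu\alpha\beta}
+8R_{\mu\nu}R^{\mu\nu}-5R^2)/360$.

About a general seed we assume only the standard property of anomaly free
gauge theories in a background covariant gauge \cite{BBHSS}: the pole of
$\Gamma_1^0$ is the integral of a real, local, gauge invariant scalar. We call
this scalar $B_d^0$. When the operators of the seed have the form
$-\nabla^2+E$, the coefficients $B_0^0$ and $B_2^0$ are defined as well, and
$B_0^0$ is an integer.

We shall count derivatives as in supergravity. Assign \emph{order} one to
$\nabla_\mu$ and to a gauge field strength, order two to the Riemann tensor,
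order $1/2$ to a fermion, and order zero to undifferentiated bosons and to all
parameters. A \emph{two derivative} action has only terms of order at most
two. Its $B_4$ has order at most four.

We call a model \emph{finite off shell} if the pole of $\Gamma_1$ vanishes for
all backgrounds. For two derivative models, let $\simeq$ denote equality up to
total derivatives, the Euler density and terms $X^I\delta S_0/\delta\phi^I$,
where $X^I$ is local and each such term has order at most four. We call the
model \emph{finite on shell} if $B_4\simeq0$. This is the criterion of
\cite{tHV}, and the Euler density is also discarded in \cite{AGA}. By
(\ref{Gamma}), a pole proportional to $X^I\delta S_0/\delta\phi^I$ is removed
exactly by a local shift of $\tilde\phi^I$. A change of gauge alters the pole
only by terms proportional to the field equations \cite{Kallosh}, so
finiteness on shell does not depend on the gauge.

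\section{\label{general}FINITE MODELS FOR ARBITRARY MATTER.}

\subsection{Four Dimensions:}

Fix a seed and a background gauge. If $B_0^0$ and $B_2^0$ are not defined, we
use dimensional regularization and set them to zero in the formulas below. Let
\begin{equation}
n=3|B_0^0|+1,\qquad s=4n-B_0^0 .
\end{equation}
We introduce $2n$ Dirac fermions and $2s$ real scalars, all neutral under the
gauge group, with Lagrangian
\begin{align}\label{univ}
\mathcal L_\chi={}&-\sum_{j=1}^{n}\Big[\bar\psi_j(\gamma^\mu\nabla_\mu+M)\psi_j
+\bar\psi'_j(\gamma^\mu\nabla_\mu+\sqrt2M)\psi'_j\Big]\nonumber\\
&-\frac12\sum_{i=1}^{s}\sum_{\pm}\Big[(\partial\chi_{i\pm})^2
+\Big(\frac R6+u\pm v\Big)\chi_{i\pm}^2\Big].
\end{align}
Here $M$ is a constant, and $u$ and $v$ are local scalars built from $\phi$.
From (\ref{Gamma}), (\ref{Bs}) and (\ref{Bf}), the complete model has
\begin{align}
B_0&=2B_0^0+2s-8n,\nonumber\\
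B_2&=2B_2^0-2su+12nM^2+\tfrac23nR,\\
B_4&=2B_4^0+s(u^2+v^2)+2s\rho_0-10nM^4-nM^2R+2n\rho_{1/2}.\nonumber
\end{align}
The first line vanishes by the choice of $s$. The other two vanish identically
if
\begin{align}
u&=\frac1s\Big(6nM^2+\frac n3R+B_2^0\Big),\label{u}\\
v^2&=\frac1s\Big(10nM^4+nM^2R-2n\rho_{1/2}-2s\rho_0-2B_4^0\Big)-u^2 .\label{v}
\end{align}

We must check that $v$ is real and that no scalar is a tachyon. Put $\nu=n/s$.
As $M\to\infty$ on a bounded background,
\begin{equation}
\frac{u}{M^2}\to6\nu,\qquad\frac{v^2}{M^4}\to10\nu-36\nu^2 .
\end{equation}
The limits satisfy $0<v^2<u^2$ precisely when $5/36<\nu<5/18$. Our choice of
$n$ gives $3/13<\nu<3/11$, which lies inside this interval.

It follows that $v$ is a real analytic function of the invariants in (\ref{u})
and (\ref{v}), and that $u\pm v>0$, wherever those invariants are small in
units of $M$. For large $M$ this region contains a neighborhood of the vacuum.
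The action then has local vertices with any number of legs, which is all that
perturbation theory requires. Any other background with bounded invariants is
included by taking $M$ large enough. Therefore:

\result{1}{For every four dimensional anomaly free seed, with any $\Lambda$,
and for every sufficiently large $M$, the model defined by (\ref{action}),
(\ref{univ}), (\ref{u}) and (\ref{v}) is finite off shell to all orders. Its
spectators have positive norm and masses of order $M$. If the operators of the
seed have the form $-\nabla^2+E$, then $\Theta(t)=O(t)$, and the proper time
integral for $\Gamma_1$ converges at $t=0$ without a regulator or a
subtraction.}

Even for pure GR this is stronger than the statement in \cite{AGA}, because
the power divergences and the Euler term cancel too. The functions $u$ and $v$
were obtained in one gauge, but (\ref{univ}) is a gauge invariant Lagrangian.
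If the same model is quantized in another gauge, its pole is proportional to
the field equations.

\subsection{Other Dimensions:}

In odd dimensions a one loop determinant has no pole, so by (\ref{Gamma}) no
spectators are needed. Let $d=2\ell\geq4$. Choose distinct masses
$m_1,\dots,m_\ell$ and define
\begin{equation}
\mathcal P=\prod_{i=1}^{\ell}(-\nabla^2+m_i^2),\qquad
z_i=\prod_{j\neq i}\frac1{m_j^2-m_i^2},
\end{equation}
so that $\mathcal P^{-1}=\sum_iz_i(-\nabla^2+m_i^2)^{-1}$. For a local scalar
$X[\phi]$, take
\begin{equation}\label{LW}
\mathcal L_\chi=-\sum_{i=1}^\ell\frac1{2z_i}
\left[(\partial\chi_i)^2+m_i^2\chi_i^2\right]
-\frac X2\Big(\sum_{i=1}^\ell\chi_i\Big)^2 .
\end{equation}
The interaction has rank one in the index $i$. Hence, up to a constant,
\begin{equation}
\Gamma_1^\chi=\frac12\sum_i\Tr\ln(-\nabla^2+m_i^2)
+\frac12\Tr\ln(1+\mathcal P^{-1}X).
\end{equation}
The operator $\mathcal P^{-1}$ falls like $p^{-d}$ at large momentum. In the
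last trace, the terms of second and higher degree in $X$ therefore converge.
The linear term diverges logarithmically, and its coefficient is fixed by the
leading symbol:
\begin{equation}
\int^{|p|<p_0}\frac{d^dp}{(2\pi)^d\,p^{d}}
=\frac{\ln p_0^2}{(4\pi)^\ell(\ell-1)!}+\dots
\end{equation}
Since the logarithmic divergence of $\Gamma_1$ is
$-\frac12(4\pi)^{-\ell}\ln p_0^2\int\sqrt g\,B_d$, the complete model has
\begin{equation}
B_d=2B_d^0+\sum_ib_d(-\nabla^2+m_i^2)-\frac{X}{(\ell-1)!}.
\end{equation}
We choose $X$ so that this vanishes.

\result{2}{In every even dimension $d\geq4$, every anomaly free seed gives a
model that is finite off shell after adding the $d/2$ scalars (\ref{LW}).
Their coupling is linear in $B_d^0$, polynomial in the curvature and its
derivatives, and defined on all backgrounds.}

The $z_i$ alternate in sign, so some of these scalars have negative norm.
Also, in both constructions of this section the spectators couple to higher
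derivative invariants of the seed. Next we ask when both features can be
avoided. From now on $d=4$ and we use dimensional regularization.

\section{\label{scalar}TWO DERIVATIVE MODELS: A SCALAR FIELD.}

Consider the seed
\begin{equation}
\mathcal L_0=\frac1{2\kappa}\big(R-Y-V(\varphi)\big),\qquad
Y=\partial_\mu\varphi\,\partial^\mu\varphi,
\end{equation}
where $V$ is any polynomial and includes $\Lambda$. Its equations are
\begin{equation}\label{eomS}
R_{\mu\nu}=\partial_\mu\varphi\,\partial_\nu\varphi+\tfrac12Vg_{\mu\nu},\qquad
\nabla^2\varphi=\tfrac12V' .
\end{equation}
For $V=0$ the result of \cite{tHV}, confirmed in \cite{BFMM}, reads
$B_4^0\simeq\frac{203}{40}Y^2$ in our normalization. By dimensional analysis,
the terms containing $V$ or its derivatives have order at most two. With
(\ref{eomS}) they reduce to a polynomial in $\varphi$ times $Y$, plus a
polynomial in $\varphi$.

We need a negative multiple of $Y^2$. It is provided by a vector spectator
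\begin{equation}\label{vec}
\mathcal L_W=-e^{2\lambda\varphi}\Big(\frac14W_{\mu\nu}W^{\mu\nu}
+\frac{\mu^2}2W_\mu W^\mu\Big),\qquad
W_{\mu\nu}=\partial_\mu W_\nu-\partial_\nu W_\mu .
\end{equation}
In \textbf{Appendix A} we show that its contribution of order four is
\begin{equation}\label{Bv}
\Big[\frac32\Big(\lambda^2-\frac12\Big)^2-\frac{13}{60}\Big]Y^2
\quad(\mu\neq0),\qquad
\Big[\Big(\lambda^2-\frac23\Big)^2-\frac{14}{45}\Big]Y^2\quad(\mu=0).
\end{equation}

\subsection{Vanishing Potential:}

If $V=0$ and $\mu=0$, there are no terms of lower order. The gauge fixing and
ghost terms of the massless vectors are quadratic, so they count as spectator
terms in Section \ref{model}. With $N$ such vectors,
\begin{equation}
B_4\simeq\Big[\frac{203}{20}+N\Big(\lambda^2-\frac23\Big)^2
-\frac{14N}{45}\Big]Y^2 .
\end{equation}
This vanishes for
\begin{equation}
N=33,\qquad\lambda^2=\frac23\pm\sqrt{\frac7{1980}} .
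\end{equation}
In the version of the model used in \cite{BFMM}, additional ghosts halve the
seed contribution, and $17$ vectors are enough.

\subsection{General Potential:}

Take $52$ vectors (\ref{vec}) with $\lambda^2=1/2$ and any $\mu>0$. Add one
Dirac fermion of mass $m(\varphi)$, and two real scalars with
$E=R/6+u\pm v$. At order four, $\rho_0\simeq Y^2/90$ and
$\rho_{1/2}\simeq Y^2/15$ (see (\ref{rules})). Using (\ref{Bs}), (\ref{Bf})
and $R\simeq Y+2V$, we obtain
\begin{equation}
B_4\simeq-hY^2+\hat\beta\,Y+\hat\gamma+u^2+v^2,\qquad
h=52\cdot\frac{13}{60}-\frac{203}{20}-\frac1{15}-\frac2{90}=\frac{37}{36},
\end{equation}
where
\begin{equation}
\hat\beta=\beta-2m'^2-\tfrac13m^2,\qquad
\hat\gamma=\gamma-2m^4-\tfrac23m^2V .
\end{equation}
The polynomials $\beta(\varphi)$ and $\gamma(\varphi)$ collect the remaining
terms. They do not depend on $m$, $u$ or $v$. Then $B_4\simeq0$ if
\begin{equation}
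v=\sqrt h\,\Big(Y-\frac{\hat\beta}{2h}\Big),\qquad
u^2=-\hat\gamma-\frac{\hat\beta^2}{4h}.
\end{equation}

It remains to make $u$ real for every $\varphi$. Choose an integer $k\geq1$
such that $4k$ is at least the degree of each of $V$, $\beta$ and $\gamma$,
and set
\begin{equation}
m(\varphi)=M\Big(1+\frac{\varphi^2}{9k^2}\Big)^k .
\end{equation}
Then $|m'|\leq m/3$. Also $V/m^2$, $\beta/m^2$ and $\gamma/m^4$ tend to zero,
uniformly in $\varphi$, as $M\to\infty$. For large $M$ we therefore have
$|\hat\beta|\leq m^2$ and $u^2\geq m^4$. The positive root $u$ is a smooth
function of $\varphi$ alone, and $v$ is linear in $Y$, so the action has two
derivatives. At $Y=0$ we have $|v|\leq m^2/2$, so $u\pm v\geq M^2/2$.
Therefore:

\result{3}{$\dt$ Gravity with a gravitating scalar, any polynomial potential
and any $\Lambda$ is made finite on shell, to all orders, by $52$ Proca
fields, one Dirac fermion and two real scalars. They have positive norm and a
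two derivative action, and they can be arbitrarily heavy.}

\section{\label{gauge}TWO DERIVATIVE MODELS: GAUGE FIELDS.}

\subsection{Divergences of the Seed and of the Spectators:}

Let $G$ be a compact group of dimension $r\geq1$, with arbitrary gauge
couplings, and take
\begin{equation}
\mathcal L_0=\frac1{2\kappa}\big(R-2\Lambda-F^A_{\mu\nu}F^{A\mu\nu}\big),
\qquad A=1,\dots,r .
\end{equation}
Split $F=F^++F^-$ into its self-dual and anti-self-dual parts, which are
complex conjugates. Define
\begin{equation}
O^{AB}=F^{+A}_{\mu\nu}F^{+B\mu\nu},\qquad |O|^2=O^{AB}\bar O^{AB},\qquad
t^{AB}_{\mu\nu}=F^{+A}_{\mu\rho}F^{-B\,\rho}_{\nu}.
\end{equation}
As matrices, self-dual tensors commute with anti-self-dual ones. It follows
that $t^{AB}_{\mu\nu}$ is symmetric and traceless in $\mu\nu$, and that
\begin{equation}\label{tt}
t^{AB}_{\mu\nu}\,t^{CD\mu\nu}=\tfrac14O^{AC}\bar O^{BD}.
\end{equation}
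The Einstein equation is $R_{\mu\nu}=\Lambda g_{\mu\nu}+4t^{AA}_{\mu\nu}$. At
order four it gives $R_{\mu\nu}R^{\mu\nu}\simeq4|O|^2$, and so
$15\rho_0\simeq|O|^2$ and $15\rho_{1/2}\simeq6|O|^2$.

According to \cite{DvN,DTvN}, the on shell divergence of the seed at
$\Lambda=0$ is that of $r$ Maxwell fields,
$\big(\frac{137}{30}+\frac{r-1}5\big)R_{\mu\nu}R^{\mu\nu}$ in our
normalization, plus the flat space $F^2$ term. Terms containing $\Lambda$ have
order at most two. Thus
\begin{equation}\label{seedYM}
15B_4^0\simeq(262+12r)|O|^2+\text{terms of order at most two}.
\end{equation}

Now we list the two derivative couplings of positive norm spectators of spin
at most $1/2$. The only covariant object of order one in the seed is
$F^A_{\mu\nu}$. After normalizing the kinetic terms, the scalars therefore
have a gauge coupling and a real symmetric matrix
\begin{equation}
E=E_0+\xi R+E_F,\qquad E_F=C_{AB}O^{AB}+\text{c.c.},
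\end{equation}
with constant matrices $E_0$, $\xi$ and $C_{AB}$. On shell $R=4\Lambda$. By
(\ref{heat}), $N_s$ real scalars contribute to $15B_4$, at order four,
\begin{equation}\label{scYM}
N_s|O|^2+\tfrac{15}2\,\tr E_F^2\ \geq\ 0 .
\end{equation}

The fermions have a gauge coupling, a mass matrix and a Pauli term. For $N$
Dirac fields, write the operator as
\begin{equation}\label{Dirac}
\gamma^\mu\nabla_\mu+m+\frac i2\gamma^{\mu\nu}
\big(F^{+A}_{\mu\nu}P_A+F^{-A}_{\mu\nu}P_A^\dagger\big),
\end{equation}
with $N\times N$ matrices $P_A$. In \textbf{Appendix B} we show that their
contribution to $15B_4$ at order four is
\begin{equation}\label{H}
H=6N|O|^2-20\,\tr(P_AP_B^\dagger)\,O^{AC}\bar O^{BC}
+10\,\tr(P_AP_B^\dagger P_CP_D^\dagger)\,O^{AC}\bar O^{BD}.
\end{equation}
Masses and gauge couplings do not enter at this order. A general system of $N$
Weyl fields has antisymmetric $P_A$ and contributes $H/2$, because two copies
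of it form $N$ Dirac fields with the same $P_A$.

\subsection{The Obstruction:}

Evaluate (\ref{H}) on $F^{+A}_{\mu\nu}=z^Af^+_{\mu\nu}$, where
$f^+_{\mu\nu}f^{+\mu\nu}=1$ and $z$ is a unit vector of $\mathbb C^r$. Then
$|O|^2=1$, and the uniform average over $z$ gives
\begin{equation}
\langle O^{AC}\bar O^{BD}\rangle
=\frac{\delta^{AB}\delta^{CD}+\delta^{AD}\delta^{BC}}{r(r+1)} .
\end{equation}
In terms of the Hermitian matrices $Z=\sum_AP_AP_A^\dagger$ and
$Z'=\sum_AP_A^\dagger P_A$, which have the same trace, we find
\begin{equation}\label{avg}
\langle H\rangle=6N-\frac{20}r\,\tr Z+\frac{10}{r(r+1)}\,\tr(Z^2+Z'^2)
=\tr\big[Q(Z)+Q(Z')\big],
\end{equation}
where
\begin{equation}\label{Q}
Q(x)=3-\frac{10x}r+\frac{10x^2}{r(r+1)}
=\frac{10}{r(r+1)}\Big(x-\frac{r+1}2\Big)^2+\frac{r-5}{2r}.
\end{equation}
So each Weyl fermion contributes at least $(r-5)/2r$, whatever its couplings.
Let $\mathcal H$ be the part of order four of $15B_4$ in the complete model,
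and let $N_W$ be the number of Weyl spectators. From (\ref{Gamma}),
(\ref{seedYM}), (\ref{scYM}) and (\ref{Q}),
\begin{equation}\label{bound}
\langle\mathcal H\rangle\ \geq\ 2(262+12r)+N_W\,\frac{r-5}{2r}.
\end{equation}

Suppose that $B_4\simeq0$. The part of order four of this identity says that
$\mathcal H\simeq0$ in the theory with $\Lambda=0$ and vanishing gauge
couplings. Total derivatives, the Euler density and terms proportional to the
field equations do not contribute to the tree amplitudes of that theory at
first order. On the other hand, $\mathcal H$ is quartic in $F$. A term
$c_{AC,BD}O^{AC}\bar O^{BD}$, with $c$ symmetric in each pair, gives a contact
amplitude proportional to $c_{AC,BD}[12]^2\langle34\rangle^2$ for the
helicities $(++--)$. Hence $c=0$. The terms $OO$ and $\bar O\bar O$ average to
zero, so finiteness requires $\langle\mathcal H\rangle=0$.

By (\ref{bound}) this is impossible for $r\geq5$. For $r\leq4$ it requires
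\begin{equation}\label{NW}
N_W\ \geq\ \frac{4r(262+12r)}{5-r}.
\end{equation}

\subsection{The Construction for $r\leq4$:}

A negative average is not enough. We need gauge covariant $P_A$ for which $H$
itself is a negative multiple of $|O|^2$.

Take bosonic oscillators with $[\alpha_A,\alpha_B^\dagger]=\delta_{AB}$. Let
$\mathcal V$ be the sum of the levels with $k$ and $k+1$ quanta, and let $\Pi$
be the projector onto it. The group $U(r)$ acts on each level, and $G$ acts
through its adjoint representation, which lies in $O(r)\subset U(r)$. We take
Dirac fermions in $\mathcal V$, with a common mass $m$ and with
\begin{equation}\label{P}
P_A=P_A^\dagger=\sqrt{\frac{r+1}{2(k+1)}}\;\Pi(\alpha_A+\alpha_A^\dagger)\Pi .
\end{equation}
The Pauli term is gauge invariant, and the multiplet is vector-like, so it has
no anomaly.

Since only two levels are present, creation and annihilation operators
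alternate in the traces of (\ref{H}). By $U(r)$ invariance, the quadratic
trace is then a multiple of $\delta_{AB}$, and the quartic trace is a
combination of $\delta_{AB}\delta_{CD}$ and $\delta_{AD}\delta_{BC}$.
Therefore $H=\langle H\rangle|O|^2$.

On the upper level $Z=Z'=(r+1)/2$. On the lower level this value is multiplied
by $(k+r)/(k+1)$. On both levels, (\ref{Q}) gives
\begin{equation}
Q(Z)\ \leq\ \frac1{2r}\Big[\frac{5(r+1)(r-1)^2}{(k+1)^2}+r-5\Big].
\end{equation}
For $k=15$ this is negative for every $r\leq4$. So the multiplet (\ref{P})
contributes a negative multiple of $|O|^2$. It produces no term of order three
(see \textbf{Appendix B}).

The spectators of our model are:
\begin{itemize}
\item $n$ copies of the multiplet (\ref{P});
\item one neutral, minimally coupled Dirac fermion of mass $m_0$;
\item one real singlet scalar and one complex symmetric tensor of scalars
$\chi^{AB}$, which make $N_s=1+r(r+1)$ real fields.
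\end{itemize}
We regard complex symmetric matrices as vectors of $\mathbb R^{r(r+1)}$, and
give the scalars the matrix
\begin{equation}
E=\frac R6+M^2+\begin{pmatrix}0&\Xi^T\\ \Xi&0\end{pmatrix},
\end{equation}
where $\Xi^{AB}$ mixes the singlet with the tensor. Then
$\frac12\tr(E-R/6)^2=\frac12N_sM^4+|\Xi|^2$.

On shell, and up to total derivatives, an invariant of order at most two is a
constant plus $2\gamma_{AB}\,\mathrm{Re}\,O^{AB}$, with $\gamma_{AB}$ a real
invariant tensor of $G$. So the complete model has
\begin{equation}\label{totYM}
15B_4\simeq-h|O|^2+2\gamma_{AB}\,\mathrm{Re}\,O^{AB}+\gamma_0
-30m_0^4-20\Lambda m_0^2+\tfrac{15}2N_sM^4+15|\Xi|^2 .
\end{equation}
The constants $h$, $\gamma_{AB}$ and $\gamma_0$ include the curvature and
gauge contributions of all the fields. They do not depend on $m_0$, $M$ or
$\Xi$. We fix $n$ so large that $h>0$, and we choose
\begin{equation}
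\Xi^{AB}=\sqrt{\frac h{15}}\,\Big(O^{AB}-\frac{\gamma_{AB}}h\Big).
\end{equation}
This is gauge covariant and of order two. It cancels every field dependent
term in (\ref{totYM}). The constant term cancels if
\begin{equation}
\tfrac{15}2N_sM^4=30m_0^4+20\Lambda m_0^2-\gamma_0
-\frac{\gamma_{AB}\gamma_{AB}}h .
\end{equation}
For large $m_0$ this has a solution with $M$ large. The value of $\Xi$ at
$F=0$ does not depend on $m_0$, so all the scalars then have positive squared
mass. Together with the obstruction, this gives:

\result{4}{Consider $\dt$ Gravity with Yang-Mills fields of a compact group
$G$, with any gauge couplings and any $\Lambda$. It can be made finite on
shell by finitely many positive norm spectators of spin at most $1/2$, with a
two derivative action, if and only if $\dim G\leq4$. In that case the
couplings can be chosen polynomial and the spectators arbitrarily heavy.}

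The allowed groups include $U(1)$, $SU(2)$ and $SU(2)\times U(1)$. The
simplest example is Einstein-Maxwell theory with $\Lambda=0$. One neutral
massless Dirac field with $P=\sqrt p$ has $H=(6-20p+10p^2)|O|^2$, in agreement
with equation (17) of \cite{AHLR}. At $p=1$ this is $-4|O|^2$, while the
doubled seed gives $548|O|^2$. So $137$ such fields, and nothing else, make
the model finite. By (\ref{NW}), fewer fermions cannot do so.

The obstruction also applies when the seed is the Standard Model. Setting the
Higgs and fermion backgrounds to zero is consistent with its equations. Those
fields then add positive multiples of $|O|^2$ to (\ref{seedYM}), and $r=12$.
So for positive norm spectators of spin at most $1/2$, couplings with more
than two derivatives, such as those of Result 1, cannot be avoided. We have
not determined how spectators of spin one change the bound on $r$.

\section{\label{ghosts}GHOSTS.}

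The first two terms of (\ref{quad}) can be written as
\begin{equation}
\tfrac12(q+\tilde q)K(q+\tilde q)-\tfrac12\,\tilde qK\tilde q .
\end{equation}
Each mode of the seed thus has a partner with the opposite sign, as was found
for the graviton in \cite{AGA}. This remains true in all our models. The
spectators do not mix with these modes at $\chi=0$, and in Results 1, 3 and 4
they add no further ghost.

The higher derivatives in (\ref{v}) and (\ref{LW}) do not introduce new modes
either. The classical equations of (\ref{action}) are
\begin{equation}
\frac{\delta S_0}{\delta\phi}=0,\qquad K_\chi[\phi]\,\chi=0,\qquad
\frac{\delta^2S_0}{\delta\phi\,\delta\phi}\,\tilde\phi
=-\frac{\delta S_\chi}{\delta\phi},
\end{equation}
and they are solved in this order. The first is the equation of the seed. The
second is a linear wave or Dirac equation with known coefficients. The third
is the linearized equation of the seed with a known source. Higher derivatives
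act only on fields already determined. The sole effect of the quantum
corrections is to add $-\delta\Gamma_1/\delta\phi$ to the last source.

\section*{CONCLUSIONS.}

The finiteness of $\dt$ Gravity extends to models with matter and a
cosmological constant. Spectator fields preserve the termination of the loop
expansion and have no divergences with their own external legs. So a
cancellation at one loop, on backgrounds of the seed alone, is a cancellation
to all orders. In four dimensions it can be arranged for any anomaly free
matter with heavy fields of positive norm, and in other dimensions with
scalars of indefinite norm. In all cases the Einstein equations with their
matter source remain exact.

Requiring positive norm and two derivatives together restricts the matter. A
scalar with any polynomial potential is allowed. For gauge fields and
spectators of spin at most $1/2$, the sign of $(r-5)/2r$ decides the question,
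and the gauge group can have dimension at most four.

Two problems remain open. One is the classification of two derivative models
with vector spectators and general matter. The other, inherited from the
original model, is the physical interpretation of the $\dt$ ghosts.

\section*{APPENDIX A: Vector Spectators.}

We use the weighted Laplacians of \cite{Osborn}. Put $\sigma=\lambda\varphi$,
let $\delta_\sigma$ be the adjoint of the exterior derivative $d$ in the
measure $e^{2\sigma}\sqrt g$, and let $\Delta_p=\delta_\sigma d+d\delta_\sigma$
act on $p$-forms. The operator of (\ref{vec}) is $\delta_\sigma d+\mu^2$. On
one-forms,
\begin{equation}
(\delta_\sigma d+\mu^2)(d\delta_\sigma+\mu^2)=\mu^2(\Delta_1+\mu^2),
\end{equation}
and $d\delta_\sigma$ has the same nonzero spectrum as $\Delta_0$. Ultralocal
factors do not contribute in dimensional regularization. Hence, for
$\mu\neq0$,
\begin{equation}
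B_4=b_4(\Delta_1+\mu^2)-b_4(\Delta_0+\mu^2).
\end{equation}
For $\mu=0$, the gauge fixing term $\frac12e^{2\sigma}(\delta_\sigma W)^2$
gives $B_4=b_4(\Delta_1)-2b_4(\Delta_0)$.

After conjugation by $e^\sigma$, the operators have the form $-\nabla^2+E$,
with
\begin{equation}
E^{(0)}=(\nabla\sigma)^2+\nabla^2\sigma,\qquad
E^{(1)}_{\mu\nu}=E^{(0)}g_{\mu\nu}+R_{\mu\nu}-2\nabla_\mu\nabla_\nu\sigma .
\end{equation}
On one-forms $\tr\Omega^2=-R_{\mu\nu\alpha\beta}R^{\mu\nu\alpha\beta}$.

At order four we may drop $\mu$ and $V$, and replace $R_{\mu\nu}$ by
$\partial_\mu\varphi\,\partial_\nu\varphi$ and $\nabla^2\varphi$ by zero. The
Euler density, integration by parts and the contracted Bianchi identity give,
at this order,
\begin{align}\label{rules}
R_{\mu\nu\alpha\beta}R^{\mu\nu\alpha\beta}
&\simeq4R_{\mu\nu}R^{\mu\nu}-R^2\simeq3Y^2,\nonumber\\
\nabla_\mu\nabla_\nu\varphi\,\nabla^\mu\nabla^\nu\varphi
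&\simeq(\nabla^2\varphi)^2-R^{\mu\nu}\partial_\mu\varphi\,\partial_\nu\varphi
\simeq-Y^2,\\
R^{\mu\nu}\nabla_\mu\nabla_\nu\varphi
&\simeq\tfrac12R\,\nabla^2\varphi\simeq0.\nonumber
\end{align}
With $x=\lambda^2-1/6$, equation (\ref{heat}) becomes
\begin{align}
b_4(\Delta_0)&\simeq\Big(\frac{x^2}2+\frac1{90}\Big)Y^2,\\
b_4(\Delta_1)&\simeq\Big[\frac12(4x^2+2x+1-4\lambda^2)-\frac14+\frac4{90}\Big]Y^2
=\Big(2x^2-\lambda^2+\frac{23}{180}\Big)Y^2 .
\end{align}
Subtracting the first line from the second, once or twice, gives the two
expressions in (\ref{Bv}). Each omitted term has order at most two, with a
coefficient polynomial in $\mu^2$, $V$ and the derivatives of $V$.

\section*{APPENDIX B: Fermions with a Pauli Term.}

\subsection*{Terms of Order Four:}

For these terms we can set $m$, $\Lambda$ and the gauge couplings to zero.
Write
\begin{equation}
T_{\mu\nu}=i\big(F^{+A}_{\mu\nu}P_A+F^{-A}_{\mu\nu}P_A^\dagger\big),\qquad
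\mathcal T=\tfrac12\gamma^{\mu\nu}T_{\mu\nu}.
\end{equation}
On shell $R=0$, and $T$ is closed and coclosed. Conjugation by $\gamma_5$
shows that the two operators $\pm\gamma^\mu\nabla_\mu+\mathcal T$ have the
same determinant. Thus $B_4=-b_4(\Delta)$, where
\begin{equation}
\Delta=(-\gamma^\mu\nabla_\mu+\mathcal T)(\gamma^\nu\nabla_\nu+\mathcal T)
=-(\nabla+\omega)^2+E,\qquad
\omega_\mu=\tfrac12[\gamma_\mu,\mathcal T]=T_{\mu\beta}\gamma^\beta .
\end{equation}
Using $dT=0$ and $R=0$,
\begin{equation}
E=\mathcal T^2+\omega_\mu\omega^\mu,\qquad
\Omega_{\mu\nu}=\tfrac14R_{\mu\nu\alpha\beta}\gamma^{\alpha\beta}
-\gamma^\beta\nabla_\beta T_{\mu\nu}+[\omega_\mu,\omega_\nu].
\end{equation}
The terms of $b_4$ that are odd in $T$ contain an odd number of gamma matrices
and vanish. The term of $B_4$ without $T$ is
$N\rho_{1/2}\simeq\frac25N|O|^2$.

The terms quadratic in $T$ come only from $\Omega^2$. After the spinor trace
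they are
\begin{equation}
4\,\tr\big(\nabla_\beta T_{\mu\nu}\nabla^\beta T^{\mu\nu}
-R^{\mu\nu\alpha\beta}T_{\mu\nu}T_{\alpha\beta}\big)
\simeq-8R^{\mu\rho}\,\tr\big(T_{\mu\nu}T_\rho^{~\nu}\big),
\end{equation}
where we used the Weitzenb\"ock identity for a harmonic two-form. The Ricci
tensor is traceless, so it selects the products of $F^+$ with $F^-$.
Multiplying by $-1/12$, and using $R_{\mu\nu}=4t^{CC}_{\mu\nu}$ and
(\ref{tt}), we get the contribution
\begin{equation}
-\tfrac43R^{\mu\nu}t^{AB}_{\mu\nu}\,\tr(P_AP_B^\dagger)
\simeq-\tfrac43\,\tr(P_AP_B^\dagger)\,O^{AC}\bar O^{BC}.
\end{equation}

The quartic term has no derivatives, so it can be computed in flat Euclidean
space with constant $T$. Expanding $-\Tr\ln(i\gamma\cdot p+\mathcal T)$ to
fourth degree gives the contribution
\begin{equation}
-\tfrac12\big\langle\tr(\hat n\,\mathcal T)^4\big\rangle_n,\qquad
\hat n=\gamma\cdot n,
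\end{equation}
averaged over unit vectors $n$. As a check of the normalization, replacing
$\mathcal T$ by $m$ gives the term $-2m^4$ of (\ref{Bf}).

On the two chiralities, $\mathcal T$ equals $a_i\sigma_i$ and $c_i\sigma_i$,
where $\sigma_i$ are the Pauli matrices and
\begin{equation}
a_i=a_i^AP_A,\qquad c_i=c_i^AP_A^\dagger,\qquad
a_i^Aa_i^C=O^{AC},\qquad c_i^Bc_i^D=\bar O^{BD}.
\end{equation}
Conjugation by $\hat n$ exchanges the chiralities and rotates $c_i$ by a
matrix $\mathcal R$ that is uniformly distributed in $SO(3)$. We have
$\langle\mathcal R_{pj}\mathcal R_{ql}\rangle=\delta_{pq}\delta_{jl}/3$ and
$\tr(\sigma_i\sigma_p\sigma_k\sigma_p)=-2\delta_{ik}$. The two chiralities
contribute equally, so
\begin{equation}
-\tfrac12\big\langle\tr(\hat n\,\mathcal T)^4\big\rangle_n
=\tfrac23\,\tr(a_ic_ja_ic_j)
=\tfrac23\,\tr(P_AP_B^\dagger P_CP_D^\dagger)\,O^{AC}\bar O^{BD}.
\end{equation}
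Adding the three contributions and multiplying by $15$ gives (\ref{H}).

\subsection*{Terms of Order Three:}

Now restore the mass and the gauge couplings for the multiplet (\ref{P}). Its
$B_4$ has dimension four, where $m$, $T$ and $\nabla$ have dimension one and
the gauge curvature $\mathcal F$ has dimension two. The $P_A$ exchange the two
levels, while the mass and the generators of $G$ preserve them. So $B_4$ is
even in $T$, which excludes $mT^3$.

A term of order three could then come only from $\mathcal FTT$, or from
commuting derivatives in $T\nabla\nabla T$. These terms do not depend on $m$.
At $m=0$, chirality requires one $T$ to be self-dual and the other
anti-self-dual. No Lorentz scalar can be formed from $T^+$, $T^-$ and one more
two-form, so the first possibility is excluded, and the commutators give no
gauge curvature. Up to total derivatives and Ricci terms, the only invariant
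with two derivatives is $\tr(\nabla^\mu T^+_{\mu\nu}\nabla_\rho T^{-\rho\nu})$.
It vanishes by the Yang-Mills equation and the Bianchi identity. Hence there
is no term of order three.

\begin{thebibliography}{99}

\bibitem{tHV} G. 't Hooft and M. Veltman. Annales de l'I.H.P. A. Vol 20
(1974), page 69.

\bibitem{GS} M. H. Goroff and A. Sagnotti. Nuclear Physics B. Vol 266 (1986),
page 709.

\bibitem{DvN} S. Deser and P. van Nieuwenhuizen. Physical Review D. Vol 10
(1974), page 401.

\bibitem{DTvN} S. Deser, H.-S. Tsao and P. van Nieuwenhuizen. Physical Review
D. Vol 10 (1974), page 3337.

\bibitem{CD} S. M. Christensen and M. J. Duff. Nuclear Physics B. Vol 170
(1980), page 480.

\bibitem{GvNV} M. T. Grisaru, P. van Nieuwenhuizen and J. A. M. Vermaseren.
Physical Review Letters. Vol 37 (1976), page 1662.

\bibitem{MR} L. Modesto and L. Rachwa\l. \textit{Universally Finite
Gravitational and Gauge Theories.} arXiv:1503.00261.

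\bibitem{MS} D. G. C. McKeon and T. N. Sherry. Canadian Journal of Physics.
Vol 70 (1992), page 441.

\bibitem{AL} J. Alfaro, hep-th/9702060; J. Alfaro and P. Labra\~na. Physical
Review D. Vol 65 (2002), 045002.

\bibitem{AGA} J. Alfaro, P. Gonz\'alez and R. Avila. \textit{A Finite Quantum
Gravity Field Theory Model.} Classical and Quantum Gravity. Vol 28 (2011),
215020.

\bibitem{BFM} F. T. Brandt, J. Frenkel and D. G. C. McKeon. \textit{On
Restricting to One Loop Order the Radiative Effects in Quantum Gravity.}
arXiv:1810.10673.

\bibitem{MBFM} D. G. C. McKeon, F. T. Brandt, J. Frenkel and S. Martins-Filho.
\textit{A Renormalizable Model of Quantized Gravitational and Matter Fields.}
arXiv:2505.14554.

\bibitem{BFMM} F. T. Brandt, J. Frenkel, S. Martins-Filho and D. G. C. McKeon.
\textit{Renormalization of Quantum Gravity with Lagrange Multiplier Fields.}
arXiv:2610.21706.

\bibitem{Visser} M. Visser. \textit{Sakharov's induced gravity: a modern
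perspective.} gr-qc/0204062.

\bibitem{Anselmi} D. Anselmi. \textit{Covariant Pauli-Villars Regularization
of Quantum Gravity at the One Loop Order.} hep-th/9307014.

\bibitem{CL} A. M. Charles and F. Larsen. \textit{Universal Corrections to
Non-Extremal Black Hole Entropy in $\mathcal N\geq2$ Supergravity.}
arXiv:1505.01156.

\bibitem{Charles} A. M. Charles. \textit{The Weak Gravity Conjecture, RG
Flows, and Supersymmetry.} arXiv:1906.07734.

\bibitem{AHLR} N. Arkani-Hamed, Y.-t. Huang, J.-Y. Liu and G. N. Remmen.
\textit{Causality, Unitarity, and the Weak Gravity Conjecture.}
arXiv:2109.13937.

\bibitem{FRS} J. Fernandez, M. Ruhdorfer and J. Serra. \textit{Negative
running of gravitational positivity.} arXiv:2603.15755.

\bibitem{Osborn} H. Osborn. \textit{Local Couplings and Sl(2,R) Invariance for
Gauge Theories at One Loop.} hep-th/0302119.

\bibitem{Vass} D. V. Vassilevich. \textit{Heat kernel expansion: user's
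manual.} Physics Reports. Vol 388 (2003), page 279.

\bibitem{BBHSS} A. O. Barvinsky, D. Blas, M. Herrero-Valea, S. M. Sibiryakov
and C. F. Steinwachs. \textit{Renormalization of gauge theories in the
background-field approach.} JHEP 07 (2018) 035.

\bibitem{Kallosh} R. E. Kallosh. Nuclear Physics B. Vol 78 (1974), page 293.

\end{thebibliography}
\end{document}
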